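\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\pt}{\mathrm{pt}}

\begin{document}

\title{Packing polydisks with integral Lagrangian tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and notation}

We determine how many disjoint integral Lagrangian tori fit into a thin
$4$-dimensional polydisk, and into the product of spheres which compactifies it.

Give $\C^2$ its standard symplectic form, and write
$$P(a,b)=\{\pi|z_1|^2<a,\ \pi|z_2|^2<b\}$$
for the open polydisk. For an integer $n\ge 2$, let $X_n$ be $S^2\times S^2$ with a
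product form giving area $n$ to the first factor and area $2$ to the second. A
Lagrangian torus $L$ in $(M,\omega)$ is called \emph{integral} if $\omega$ takes
integer values on $\pi_2(M,L)$.

The packing problem for such tori, introduced by Hind and Kerman \cite{HK}, asks how
many of them can be placed disjointly in $M$. Tori have no volume, so it is not clear
that the answer is finite even when $M$ is compact.

Two kinds of obstruction are known. The first concerns monotone manifolds. Hind and
Kerman proved that every integral torus in $X_2$ meets the Clifford torus. This was
extended to other del Pezzo surfaces by Boustany, Hind and Kerman \cite{BHK}, and
recently to monotone toric manifolds by Faisal \cite{Fa}. The second is due to
Polterovich and Shelukhin \cite{PS}. They bound the number of disjoint Hamiltonian
images of the product of a circle with an equator in $S^2\times S^2$, when the sphere
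containing the equator is sufficiently small. Neither kind bounds the size of an
arbitrary integral packing of $X_n$ for $n\ge3$, and we know of no earlier result which
does.

Our two theorems solve the packing problem for $X_n$ and for thin polydisks.

\begin{theorem}\label{closed}
Let $n\ge2$. There exist $N$ pairwise disjoint integral Lagrangian tori in $X_n$ if and
only if $N\le 2n-3$.
\end{theorem}

\begin{theorem}\label{open}
Let $1<a\le2$ and $b>1$. There exist $N$ pairwise disjoint integral Lagrangian tori in
$P(a,b)$ if and only if $N\le 2\lceil b\rceil-3$.
\end{theorem}

The obvious packing of $P(a,b)$, by the tori $\{\pi|z_1|^2=1,\ \pi|z_2|^2=j\}$ with
$j$ an integer, has $\lceil b\rceil-1$ members. So it fails to be optimal as soon as
$b>2$, and for long polydisks it falls short by a factor of nearly two. This should be
compared with the second result of \cite{HK}, that the packing by product tori can be
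enlarged when both $a$ and $b$ exceed $2$.

Symplectomorphisms preserve integrality. Applying Theorem \ref{closed} to the tori
$L,\phi(L),\dots,\phi^{2n-3}(L)$ gives the following.

\begin{corollary}\label{recurrence}
Let $L\subset X_n$ be an integral Lagrangian torus and $\phi$ a symplectomorphism of
$X_n$. Then $\phi^j(L)\cap L\neq\emptyset$ for some $1\le j\le 2n-3$.
\end{corollary}

This is a uniform version, for these tori, of the Lagrangian Poincar\'e recurrence
discussed in \cite{GG}. Recurrence can fail for tori in $4$-manifolds without an
integrality assumption, as Schmitz has shown \cite{Sch}.

Our argument depends on the bound $a\le2$. We do not know whether integral packings of
wider polydisks are finite.

\subsection{Organization and outline of the proof.}

If $n=\lceil b\rceil$ and $a\le2$, then $P(a,b)$ embeds in $X_n$, and integral tori
remain integral there. It therefore suffices to prove the upper bound in $X_n$ and to
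construct the tori in $P(a,b)$.

For the upper bound we follow the strategy which Hind and Lisi \cite{HL} used to
obstruct embeddings of $P(1,2)$. They stretch the neck along a Lagrangian torus in a
ruled surface. The fibers have so little area that they can only break into two
planes, and the resulting foliation controls the areas of sections. We stretch along
all tori of a packing at once. The set-up is in section \ref{fredholm}, and the limits
of fibers are studied in section \ref{foliation}. The outcome is a symplectic
fibration over $S^2$ in which the tori lie over disjoint circles and meet the fibers
in equators. For one monotone torus in $X_2$ such a fibration was obtained by
Dimitroglou Rizell, Goodman and Ivrii \cite[Theorem D]{DGI}, and it is also a
starting point of \cite{HK}.

In section \ref{sections} we use sections to attach a half-integer to each of the
$N+1$ regions cut out by the circles. These numbers add up to $n-1$, and the main
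point is that each of them is positive. This is an inequality of Milnor--Wood type.
Where \cite{HL} uses sections of high degree, we use a quasimorphism built from the
spectral invariants of the equator. Its defect is estimated in Appendix \ref{qm}.

The optimal packings are constructed in section \ref{construction}, which can be read
independently.

Until then we fix $X=X_n$, with symplectic form $\omega$, and disjoint integral tori
$L_1,\dots,L_N\subset X$, where $N\ge1$. We put $L=\bigcup L_i$,
$S=[S^2\times\pt]$ and $F=[\pt\times S^2]$. An \emph{equator} in a sphere of area $2$
is an embedded circle bounding two disks of area $1$.

\section{Fredholm theory}\label{fredholm}

This section collects the facts about holomorphic curves that we need. The first holds
because $\omega(F)\le\omega(S)$.

\begin{proposition}[see \cite{AM}]\label{ruling}
For every tame almost-complex structure $J$ on $X$, the $J$-holomorphic spheres in the
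class $F$ are the fibers of a smooth fibration $X\to S^2$.
\end{proposition}

\subsection{Stretching the neck.}

Choose a flat metric on each $L_i$, and disjoint Weinstein neighborhoods. A punctured
neighborhood of $L_i$ is the negative end of the symplectization of its unit cotangent
bundle $T^3$. The closed Reeb orbits correspond to oriented closed geodesics. There is
a circle of these in each nonzero class of $H_1(L_i)$, and none is null-homologous.

Let $J$ be a tame almost-complex structure on $X\setminus L$ which is cylindrical and
$T^2$-invariant on these ends, as in \cite{DGI}, and generic elsewhere. Stretching the
neck along all of the $L_i$ gives tame structures $J_k$ on $X$. By \cite{BEHWZ}, a
sequence of $J_k$-holomorphic spheres in a fixed class has a subsequence converging to
a building of genus $0$. Its components lie in $X\setminus L$, in copies of
$\R\times T^3$, and in the $T^*L_i$.

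\subsection{Compactification and area.}

A finite energy curve in $X\setminus L$ compactifies to a surface with boundary on
$L$. The integral of $\omega$ over this surface is its \emph{area}. In a limit
building, the areas of the components in $X\setminus L$ add up to the area of the
original spheres.

Since $X$ is simply connected, $H_2(X,L)$ is generated by spheres and by disks with
boundary on the individual $L_i$. Hence $\omega$ is integral on $H_2(X,L)$, and
\begin{equation}\label{area}
\text{every nonconstant curve in $X\setminus L$ has area at least $1$.}
\end{equation}
In particular a curve of area $1$ is somewhere injective.

We also note that $[L_i]=0$, because this class has square zero and area zero. Thus
$H_2(X)\to H_2(X,L_i)$ is injective.

\subsection{Finite energy planes.}\label{planes}

Let $P$ be a somewhere injective plane in $X\setminus L$, asymptotic to a geodesic in
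the class $v\in H_1(L_i)$. Its Maslov index $\mu(P)$ is even. If the geodesic is
allowed to move, the Fredholm index of $P$ is $\mu(P)-1$, see \cite{HL,DGI}. As $J$ is
generic, $P$ is regular and $\mu(P)\ge2$.

\begin{proposition}[{\cite[Theorem 1]{We}}]\label{automatic}
If $\mu(P)=2$ then $P$ is immersed. The map which sends a plane to its asymptotic
geodesic is a local diffeomorphism from the moduli space at $P$ to the circle of
geodesics in the class $v$.
\end{proposition}

Indeed, the index of a regular curve is at least twice its number of critical points.
With the geodesic fixed, $P$ has index $0$ and normal Chern number $-1$, so the
constrained problem is automatically regular.

To describe the end of $P$, take flat orthonormal coordinates $(x,y)$ on $L_i$ with
$x$ along $v$, and write the momentum as $e^s(\cos\vartheta,\sin\vartheta)$. The
geodesics parallel to $v$ are labelled by their coordinate $y_0$. The two Reeb orbits
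over such a geodesic give the two halves, $\vartheta=0$ and $\vartheta=\pi$, of a
symplectic cylinder $C_{y_0}\subset T^*L_i$. This cylinder meets $L_i$ in the
geodesic. For $s\ll0$ the plane is a graph over one of the two halves, say
$$(\vartheta,\,y-y_0)=U(s,x).$$
Here $x$ runs along the asymptotic geodesic, which may be multiply covered. We use two
facts about $U$.

\begin{enumerate}
\item[(A1)] As $s\to-\infty$, the function $U$ and its derivatives decay
exponentially. In a compact smooth family of regular planes this holds uniformly, and
also for derivatives in the parameter. This is part of the Morse--Bott Fredholm theory
in weighted spaces, see \cite{Bo,We}.
\item[(A2)] If $U_1$ and $U_2$ describe holomorphic ends at the same orbit and
$U_1\not\equiv U_2$, then $U_1-U_2=e^{\lambda s}(e(x)+o(1))$. Here $e$ is an
eigenfunction of the asymptotic operator with eigenvalue $\lambda>0$, see \cite{Si}.
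Such an eigenfunction has no zeros, and its winding number in the coordinates
$(\vartheta,y)$ is nonzero, see \cite[Appendix A]{HL}.
\end{enumerate}

\section{A finite energy foliation}\label{foliation}

We now take limits of the spheres in Proposition \ref{ruling}. The first three steps
adapt \cite[Section 5]{HL}, with \eqref{area} playing the role of the area bound
there.

\subsection{Limits of fibers.}

\begin{proposition}\label{limits}
For each $i$ there are two planes in $X\setminus L$, each of area $1$ and Maslov index
$2$, whose classes $\beta_i^\pm\in H_2(X,L_i)$ satisfy $\beta_i^++\beta_i^-=F$.
\end{proposition}

\begin{proof}
Take a limit of $J_k$-holomorphic spheres in the class $F$ through a point of $L_i$.
The building has a nonconstant component in $T^*L_i$. Consider the graph whose
vertices are the nonconstant components and whose edges are the matched pairs of
punctures. It is a forest, as the genus is $0$.

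A nonconstant curve in $T^*L_j$ or $\R\times T^3$ has a puncture by exactness. It has
at least two, since no closed geodesic is null-homologous. So a tree containing such a
curve has at least two leaves, and all of its leaves are planes in $X\setminus L$.

The total area is $2$. By \eqref{area} there are exactly two components in
$X\setminus L$, both planes of area $1$. The graph is therefore a single path, whose
interior vertices are cylinders in $T^*L_i$ or in its neck. Hence the classes of the
planes add up to $F$. Their Maslov indices are at least $2$ and add up to
$2c_1(F)=4$.
\end{proof}

Write $\partial\beta_i^\pm=\pm v_i$, and let $\M_i^\pm$ be the moduli space of all
$J$-holomorphic planes in $X\setminus L$ in the class $\beta_i^\pm$.

By \eqref{area}, a limit of such planes has only one component in $X\setminus L$. As
$\R\times T^3$ contains no planes, this component is a plane, and the lower levels are
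cylinders. The two ends of each cylinder are homologous, so they have the same action
and the cylinder is trivial. Thus $\M_i^\pm$ is compact. By Proposition
\ref{automatic} it is a nonempty finite covering of the circle of geodesics in the
class $\pm v_i$.

\begin{lemma}\label{disjoint}
Two planes $P,Q\in\bigcup_i(\M_i^+\cup\M_i^-)$ with different asymptotic Reeb orbits
are disjoint.
\end{lemma}

\begin{proof}
If $P\in\M_i^\pm$, choose a partner $P'\in\M_i^\mp$, and choose a partner $Q'$ for $Q$
in the same way. All orbits in the relevant classes occur, so we may assume that $P$
and $P'$ have no orbit in common with $Q$ and $Q'$.

Cut off the ends of $P$ and $P'$ close to $L_i$, and join them by an annulus near
$L_i$. The resulting cycle represents $F$, since $H_2(X)\to H_2(X,L_i)$ is injective.
Do the same with $Q$ and $Q'$.

We can arrange that the two cycles do not meet near $L$. This is clear if they belong
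to different tori. Otherwise, first homotope the four ends onto the half-cylinders to
which they are asymptotic. These are invariant under the free circle action by
translation in $x$, whose quotient is $3$-dimensional. We may then take the two annuli
to lie over disjoint arcs in the quotient. It follows that
$$0=F\cdot F=P\cdot Q+P\cdot Q'+P'\cdot Q+P'\cdot Q'.$$
By positivity of intersections every term is nonnegative, and vanishes only if the two
planes are disjoint.
\end{proof}

\begin{lemma}\label{unique}
The class $v_i$ is primitive, and each geodesic in the class $\pm v_i$ is the limit of
exactly one plane of $\M_i^\pm$. These planes are embedded, and they foliate a smooth
hypersurface in $X\setminus L$.
\end{lemma}

\begin{proof}
Suppose that distinct planes $P,Q\in\M_i^\pm$ have the same asymptotic orbit, and let
$U_1,U_2$ describe their ends. If instead $v_i$ is not primitive, take $P=Q$ and let
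$U_2$ be $U_1$ shifted in $x$ by the length of the underlying simple geodesic. In both
cases $U_1\not\equiv U_2$, because the planes are somewhere injective. By (A2), for a
fixed $s_0\ll0$ the loop $(U_1-U_2)(s_0,\cdot)$ has nonzero winding number.

Move $Q$ slightly in its moduli space, so that its geodesic changes. The winding
number of the difference of the two graphs at $s_0$ stays the same. But as
$s\to-\infty$ this difference now tends to a nonzero constant, which has winding
number $0$. So the difference vanishes somewhere, contradicting Lemma \ref{disjoint}.

The planes are immersed by Proposition \ref{automatic}. A double point of a plane
would force it to meet its neighbors in the family, again contradicting Lemma
\ref{disjoint}. Finally, the normal component of the derivative of the family solves a
linear Cauchy--Riemann equation, and is nonzero near the puncture by (A1). Any zero
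would be isolated and of positive index, and would also make neighboring planes
intersect. So the family is an embedding.
\end{proof}

\subsection{A fibration adapted to the tori.}

The two families of planes can now be joined across $L_i$, as in
\cite[Section 5]{DGI}.

\begin{proposition}\label{fibration}
There are a smooth fibration $p\colon X\to S^2$, with symplectic fibers in the class
$F$, and disjoint embedded circles $\gamma_1,\dots,\gamma_N\subset S^2$, such that
$p|_{L_i}$ is a circle bundle over $\gamma_i$ whose fibers are equators.
\end{proposition}

\begin{proof}
By Lemma \ref{unique} the planes of $\M_i^\pm$ are smoothly parametrized by $y_0$.
Their ends are the graphs of functions $U^\pm(s,x,y_0)$ over the two halves of
$C_{y_0}$. By compactness, for $s_1\ll0$ no other part of any of our planes enters the
region $\{s\le s_1+1\}$ around $L_i$.

Let $\chi$ be a cutoff function equal to $0$ on $(-\infty,0]$ and to $1$ on
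$[1,\infty)$. Replace $U^\pm$ by $\chi(s-s_1)U^\pm$. By (A1) these functions are as
$C^1$-small on $\{s\le s_1+1\}$ as we wish, in all three variables. So the new
surfaces are still disjoint, and still foliate embedded hypersurfaces. They are also
symplectic, since $e^{-s}\omega$ is invariant under translation in $s$ and is positive
on $C_{y_0}$.

Near $L_i$, the two modified planes with label $y_0$ coincide with the two halves of
$C_{y_0}$. Together with the geodesic they form a smooth symplectic sphere in the
class $F$, on which the geodesic is an equator. As $y_0$ varies, these spheres foliate
an embedded hypersurface $Y_i\cong S^1\times S^2$ containing $L_i$. The $Y_i$ are
pairwise disjoint by Lemma \ref{disjoint}.

Choose a compatible almost-complex structure on $X$ which preserves the tangent planes
of all these spheres, and let $p$ be the fibration given by Proposition \ref{ruling}.
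Our spheres are fibers of $p$, and we set $\gamma_i=p(Y_i)$.
\end{proof}

\section{Sections with boundary on the tori}\label{sections}

Orient the base of $p$ so that, together with the fibers, it induces the symplectic
orientation of $X$. The circles $\gamma_i$ cut it into $N+1$ closed planar regions.
Let $W$ be one of them, and let $m(W)\ge1$ be its number of boundary components.

Take a section $u$ of $p$ over $W$ with $u(\partial W)\subset L$. Along $u(\partial W)$
the vertical tangent bundle is trivialized by the tangent lines of the equators. Let
$c(u)$ be its Chern number relative to this trivialization, and set
$$\alpha(W)=\int_Wu^*\omega-c(u).$$
This is an integer. We will see in \eqref{action} that it does not depend on $u$.

\begin{lemma}\label{sum}
We have $\sum_W\alpha(W)=n$.
\end{lemma}

\begin{proof}
Choose sections of the bundles $L_i\to\gamma_i$. As the fibers of $p$ are simply
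connected, these extend to a section over $S^2$. Its class is $S+kF$ for some $k$. Its
area is $n+2k$, and its vertical Chern number is $c_1(S+kF)-2=2k$. The sum is the
difference of these two numbers.
\end{proof}

To estimate $\alpha(W)$ we use the holonomy of the fibration, in the spirit of
Entov's work on products of conjugacy classes \cite{En}. Let $\sigma$ be the round
form of area $2$ on $S^2$, and $E$ a great circle. Let $G$ be the group of
Hamiltonians $H\colon[0,1]\times S^2\to\R$ under concatenation, where two Hamiltonians
are identified if their flows are homotopic with fixed endpoints and they have the
same integral. Thus $G\cong\widetilde{\mathrm{Ham}}(S^2)\times\R$. An element of $G$
is \emph{positive} if it is represented by a strictly positive Hamiltonian. This
property is invariant under conjugation.

The following is proved in Appendix \ref{qm}.

\begin{proposition}\label{quasi}
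There is a function $q\colon G\to\R$ such that, for all $g,h\in G$:
\begin{enumerate}
\item $q(g^{-1})=-q(g)$;
\item $q(gh)\le q(g)+q(h)+\frac14$;
\item if $g$ is positive, then $q(gh)>q(h)$;
\item if $g$ is represented by $H$ and each $H_t|_E$ is a constant $a(t)$, then
$q(gh)=q(hg)=q(h)+\int_0^1a(t)\,dt$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{MW}
Let $m=m(W)$. If $m=1$ then $\alpha(W)>0$. If $m\ge2$ then
$$\alpha(W)>-\frac{m-2}{2}.$$
\end{proposition}

\begin{proof}
We first choose a trivialization. The area-preserving diffeomorphisms of $S^2$ which
preserve the oriented circle $E$ form a connected group. So we can trivialize
$p^{-1}(\partial W)$ symplectically in such a way that $L$ becomes
$\partial W\times E$. The obstruction to extending this over $W$ lies in
$\pi_1(SO(3))$. It can be removed by inserting a full rotation about the axis of $E$
along one boundary circle. Thus $p^{-1}(W)=W\times S^2$, with $\omega$ equal to
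$\sigma$ on each fiber.

As $H^2(W)=0$ and $H^1(S^2)=0$, we can write
$$\omega=\sigma+dK,$$
where $K$ is a $1$-form on $W$ with values in $C^\infty(S^2)$. Since
$\partial W\times E$ is Lagrangian, the value of $K$ on a vector tangent to
$\partial W$ is a function which is constant on $E$.

A section $u$ is now a map $(W,\partial W)\to(S^2,E)$. Both $\int u^*\sigma$ and
$c(u)$ equal the sum of its degrees over the two hemispheres. By Stokes' theorem,
\begin{equation}\label{action}
\alpha(W)=\int_{\partial W}K|_E .
\end{equation}

A path $\delta$ in $W$ determines the Hamiltonian $K(\dot\delta(t))$, which generates
parallel transport along $\delta$. Denote its class by $g_\delta\in G$. Concatenation
and reversal of paths correspond to multiplication and inversion.

We claim that $g_\delta$ is positive when $\delta$ is the oriented boundary of a disk
obtained by cutting $W$ along arcs. Take polar coordinates $(r,t)\in[0,1]\times\R/\Z$
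on the disk, and trivialize the fibration by parallel transport along the rays. Then
$\omega=\sigma+d(H_{r,t}\,dt)$ with $H_{0,t}=0$, and $H_{1,t}$ represents a conjugate
of $g_\delta$. The condition $\omega^2>0$ says that $\partial_rH>0$, which proves the
claim.

If $m=1$ we take $\delta=\partial W$. Then \eqref{action} and properties (1), (3) and
(4) give $\alpha(W)=q(g_\delta)>0$.

Suppose that $m\ge2$. Number the boundary circles, and choose disjoint arcs
$\delta_1,\dots,\delta_{m-1}$, with $\delta_j$ joining the $j$th circle to the next.
Cutting along them turns $W$ into a disk. Its boundary runs along all of the arcs in
one direction and then along all of them in the other, and in between it covers
$\partial W$ exactly once.

The corresponding positive element is therefore a product $gh$ of the following form.
The word $g$ contains each $g_{\delta_j}$ once, the word $h$ contains each
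$g_{\delta_j}^{-1}$ once, and all other letters come from paths in $\partial W$. Let
$\alpha'$ and $\alpha''$ be the integrals of $K|_E$ over the boundary paths occurring
in $g$ and in $h$. Then $\alpha'+\alpha''=\alpha(W)$ by \eqref{action}.

By (4), the boundary letters contribute exactly these integrals to $q$. Applying (2)
to each word $m-2$ times, and using (1), we get
\begin{align*}
q(g)&\le\phantom{-}\sum_jq(g_{\delta_j})+\alpha'+\frac{m-2}4,\\
q(h)&\le-\sum_jq(g_{\delta_j})+\alpha''+\frac{m-2}4 .
\end{align*}
On the other hand $gh$ is positive, so $q(g)=q(gh\cdot h^{-1})>q(h^{-1})=-q(h)$.
Adding the two inequalities gives $0<\alpha(W)+\frac{m-2}{2}$.
\end{proof}

\noindent{\bf Completion of the proof of the upper bound.}

For each region put
$$e(W)=\alpha(W)+\frac{m(W)-2}{2}.$$
If $m(W)\ge2$, this is a positive half-integer by Proposition \ref{MW}. If $m(W)=1$,
then $\alpha(W)$ is a positive integer. In either case $e(W)\ge\frac12$.

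There are $N+1$ regions, and $\sum_Wm(W)=2N$. By Lemma \ref{sum},
$$\frac{N+1}{2}\le\sum_We(W)=n+N-(N+1)=n-1.$$
Hence $N\le2n-3$. \qed

\begin{remark}
The size of the constant in Proposition \ref{quasi}(2) matters. With $\frac12$ in
place of $\frac14$, the argument would allow any number of circles bounding disjoint
disks.
\end{remark}

\section{Optimal packings}\label{construction}

Fix $1<a\le2$ and $b>1$, and let $n=\lceil b\rceil$. We construct $2n-3$ disjoint
integral tori in $P(a,b)$. When $n=2$ one product torus suffices, so assume that
$n\ge3$.

Equality in the count above requires $e(W)=\frac12$ for every region. This suggests
using disks with $\alpha=1$ and pairs of pants with $\alpha=0$. For a product form the
pants would then have no area. We get around this by placing different great circles
over different boundary components, and perturbing the form.

\subsection{The base.}

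On a sphere $B$ draw parallel circles $c_1,\dots,c_{n-1}$. For $1\le j\le n-2$, draw
a small circle $d_j$ in the annulus between $c_j$ and $c_{j+1}$, bounding a disk $D_j$
there. Let $W_j$ be the pair of pants bounded by $c_j$, $c_{j+1}$ and $d_j$. The two
remaining regions are a disk $D_0$ bounded by $c_1$ and a disk $D_\infty$ bounded by
$c_{n-1}$. Fix a point $\infty_B$ in the interior of $D_\infty$.

We have drawn $2n-3$ circles. If $\gamma$ is one of them, let $B_\gamma$ be the disk
which it bounds in $B\setminus\{\infty_B\}$, and orient $\gamma$ as its boundary.

\subsection{The fiber.}

Let the fiber be the unit sphere $S^2$ in $\R^3$, with coordinates $x_1,x_2,x_3$. Put
$\xi_j=x_1$ for $j$ odd and $\xi_j=x_2$ for $j$ even. To each circle $\gamma$ we
assign a function $f_\gamma$ on $S^2$, and a great circle $E_\gamma$ on which it
vanishes:
\begin{align*}
f_{c_j}&=2^{-j}(\xi_j^2-x_3^2), & E_{c_j}&=\{\xi_j=x_3\},\\
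f_{d_j}&=-\xi_j^2, & E_{d_j}&=\{\xi_j=0\}.
\end{align*}
These are chosen so that
\begin{equation}\label{pants}
w_j:=f_{c_{j+1}}-f_{c_j}-f_{d_j}
=2^{-j-1}(\xi_{j+1}^2+x_3^2)+(1-2^{-j})\,\xi_j^2>0
\end{equation}
everywhere on $S^2$.

Fix a point $\infty_F$ which lies on none of the $E_\gamma$. Let $\rho\ge0$ be a
$2$-form of integral $1$ supported very close to the antipode of $\infty_F$. With
$\sigma$ the round form of area $2$, set
$$\sigma_a=(a-1)\sigma+(2-a)\rho.$$
This is an area form of total area $a$. For each $\gamma$, the hemisphere bounded by
$E_\gamma$ which misses $\infty_F$ has area $(a-1)+(2-a)=1$.

\subsection{The symplectic form.}

Let $V$ be the finite dimensional space of functions on $S^2$ given by quadratic
forms. It contains the constants. Choose a $V$-valued $2$-form $\Omega$ on $B$ with
$$\int_{D_0}\Omega=f_{c_1},\qquad\int_{D_j}\Omega=f_{d_j},\qquad
\int_{W_j}\Omega=w_j,\qquad\int_{D_\infty}\Omega=-f_{c_{n-1}}.$$
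By \eqref{pants} we can take $\Omega$ to be strictly positive on
$(\bigcup W_j)\times S^2$. To do so, start with a small multiple of an area form on
$B$. Then add, inside each region, a bump form multiplied by the appropriate element
of $V$.

We have $\int_{B_\gamma}\Omega=f_\gamma$ for every $\gamma$, and $\int_B\Omega=0$. So
$\Omega=d_B\kappa$ for a $V$-valued $1$-form $\kappa$ on $B$, and
$\int_\gamma\kappa=f_\gamma$. After adding an exact form we may assume that $\kappa$
vanishes at $\infty_B$, and that
\begin{equation}\label{kappa}
\kappa|_\gamma=f_\gamma\,dt
\end{equation}
for a coordinate $t\in\R/\Z$ on each $\gamma$.

Let $\mathcal U\subset B$ be an open neighborhood of $\bigcup W_j$, over whose closure
$\Omega$ is still positive. Choose a $2$-form $\tau\ge0$ on $B$ which vanishes on
$\bigcup W_j$ and is positive outside $\mathcal U$. We require it to have integral $1$
over each of $D_0,\dots,D_{n-2}$, and integral $b-(n-1)>0$ over $D_\infty$. Regarding
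$\kappa$ as a $1$-form on $B\times S^2$, define
$$\omega_\epsilon=\sigma_a+\tau+\epsilon\,d\kappa .$$

\begin{lemma}\label{moser}
Let $\Delta=(\{\infty_B\}\times S^2)\cup(B\times\{\infty_F\})$. For small $\epsilon>0$
the form $\omega_\epsilon$ is symplectic, and
$((B\times S^2)\setminus\Delta,\omega_\epsilon)$ is symplectomorphic to $P(a,b)$.
\end{lemma}

\begin{proof}
There is a $C^\infty(S^2)$-valued $2$-form $\Theta$ on $B$, quadratic in $\kappa$,
such that $\frac12(d\kappa)^2=\sigma_a\wedge\Theta$. For small $\epsilon$ we have
\begin{equation}\label{positive}
\tau+\epsilon\Omega+r\epsilon^2\Theta>0\qquad\text{for all } r\in[0,1].
\end{equation}
Indeed, over $\mathcal U$ this follows from $\tau\ge0$ and $\Omega>0$, and elsewhere
it follows from $\tau>0$.

Let $\kappa_\infty$ be the ordinary $1$-form on $B$ obtained by evaluating $\kappa$ at
$\infty_F$. By \eqref{positive} with $r=0$, the form
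$\tau_0=\tau+\epsilon\,d\kappa_\infty$ is an area form on $B$. Its total area is $b$.
Consider the path
$$\eta_r=(1-r)(\sigma_a+\tau_0)+r\,\omega_\epsilon
=\sigma_a+\tau_0+r\epsilon\,d(\kappa-\kappa_\infty).$$
These forms are symplectic, since by \eqref{positive}
$$\tfrac12\eta_r^2=\sigma_a\wedge
\big((1-r)\tau_0+r(\tau+\epsilon\Omega+r\epsilon^2\Theta)\big)>0 .$$
The primitive $\kappa-\kappa_\infty$ vanishes at every point of $\Delta$, so Moser's
isotopy fixes $\Delta$. For the product form $\eta_0$, the complement of $\Delta$ is a
product of open disks of areas $b$ and $a$.
\end{proof}

\noindent{\bf Completion of the proof of Theorems \ref{closed} and \ref{open}.}

The $2n-3$ tori $T_\gamma=\gamma\times E_\gamma$ are pairwise disjoint, because the
circles $\gamma$ are, and they avoid $\Delta$. By \eqref{kappa} the form $\kappa$
restricts to zero on $T_\gamma$. So $T_\gamma$ is Lagrangian for $\omega_\epsilon$.

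The relative homotopy group of $T_\gamma$ in the complement of $\Delta$ is generated
by two disks. One is a hemisphere in a fiber, and has area $1$. The other is
$B_\gamma\times\{x\}$ with $x\in E_\gamma$, and has area
$$\int_{B_\gamma}\tau+\epsilon f_\gamma(x)=\int_{B_\gamma}\tau\in\Z .$$
Thus every $T_\gamma$ is integral, and by Lemma \ref{moser} we have the required
packing of $P(a,b)$. Taking $(a,b)=(2,n)$ gives the packing of $X_n$. Together with
the upper bound of section \ref{sections}, this proves both theorems. \qed

\appendix

\section{A quasimorphism with defect at most $1/4$}\label{qm}

Here we prove Proposition \ref{quasi}. The averaging over a quantum relation used
below is close to the way Kislev and Shelukhin \cite{KS} bound the spectral norm.

The equator $E\subset(S^2,\sigma)$ is monotone. Its Lagrangian quantum homology over
$\Z_2[T,T^{-1}]$ is free on the unit $[E]$ and the point class, and
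$$\pt*\pt=T\,[E],$$
see \cite{BC}. The variable $T$ records a disk of Maslov index $2$, which has area $1$.

Leclercq and Zapolsky \cite{LZ} associate to each nonzero class $A$ a spectral
invariant $\ell(A;\cdot)\colon G\to\R$. Write $\ell_+=\ell([E];\cdot)$ and
$\ell_-=\ell(\pt;\cdot)$. We use the following properties from \cite{LZ}.
\begin{itemize}
\item Continuity: $\ell(A;H)-\ell(A;H')\ge\int_0^1\min(H_t-H'_t)\,dt$.
\item Triangle inequality: $\ell(A*A';gh)\le\ell(A;g)+\ell(A';h)$.
\item Novikov action: $\ell(TA;g)=\ell(A;g)-1$.
\item Duality: $\ell_-(g)=-\ell_+(g^{-1})$.
\item Lagrangian control: if $H_t|_E=a(t)$, then $\ell_+(H)=\int_0^1a(t)\,dt$.
\end{itemize}

Define
$$q=\tfrac12(\ell_++\ell_-).$$
Property (1) follows from duality, and property (3) from continuity.

Let $g$ be as in (4), and put $\bar a=\int_0^1a(t)\,dt$. Then $\ell_+(g)=\bar a$ and
$\ell_+(g^{-1})=-\bar a$. The triangle inequality gives
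$$\ell_\pm(gh)\le\bar a+\ell_\pm(h)\quad\text{and}\quad
\ell_\pm(h)\le-\bar a+\ell_\pm(gh).$$
The same holds for $hg$, and (4) follows.

For (2), apply the triangle inequality to the four products of $[E]$ and $\pt$:
\begin{align*}
\ell_+(gh)&\le\ell_+(g)+\ell_+(h), &
\ell_-(gh)&\le\ell_+(g)+\ell_-(h),\\
\ell_+(gh)&\le\ell_-(g)+\ell_-(h)+1, &
\ell_-(gh)&\le\ell_-(g)+\ell_+(h).
\end{align*}
Their sum is $4q(gh)\le4q(g)+4q(h)+1$. \qed

\end{document}
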